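\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{upper}}
\newtheorem*{thmB}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Alphabets for free partially commutative monoids]{Alphabets of Automata Generating Free Partially Commutative Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCune realized every free partially commutative monoid on $n$ generators as an automaton semigroup, using up to $n^2+n$ letters. We show that $n$ letters suffice for $n\geq 2$, with an invertible automaton having the least possible number of states. We show that this is optimal up to a constant factor, even among automata with infinitely many states. In particular, no fixed alphabet serves for all of these monoids. For almost all commutation graphs, we show that the least number of letters has order exactly $n/\log n$.
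\end{abstract}

\maketitle

\section{INTRODUCTION}

An automaton semigroup is a semigroup generated by all the states of a finite synchronous automaton. It acts on a regular rooted tree whose degree is the size of the alphabet. For background, see \cite{C} by Cain and \cite{N} by Nekrashevych. Small alphabets often suffice: two letters are enough for the free monoid of rank two \cite{GZ}, and for free abelian groups of every finite rank \cite{NS}.

Free and free commutative monoids are the extreme cases of the free partially commutative monoid, or trace monoid, $M(\Gamma)$ of a finite graph $\Gamma$. In Theorem 5.6 of \cite{M}, McCune proves that every $M(\Gamma)$ is an automaton semigroup. His automaton has two letters for each vertex and two for each non-adjacent pair. If $\Gamma$ has $n$ vertices, this is up to $n^2+n$ letters, and about $n^2/2$ for a typical graph. Later work enlarges the supply of automaton semigroups. Picantin \cite{P} uses greedy normal forms to treat a class containing trace monoids and Artin--Tits monoids. Free products are treated by Brough and Cain \cite{BC} and by Brough, W\"achter, and Welker \cite{BWW}. These are existence results, and we know of no earlier result excluding the possibility that two letters suffice for every $M(\Gamma)$. This paper determines the number of letters needed in McCune's theorem up to constant factors, both in the worst case and in the typical case.

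In Section 2 we fix notation and recall two automata over a binary alphabet. We write $d(\Gamma)$ for the least size of the alphabet of a finite synchronous automaton whose states generate a semigroup isomorphic to $M(\Gamma)$. We write $d_\infty(\Gamma)$ for the same minimum when infinitely many states are allowed, so that $d_\infty(\Gamma)\leq d(\Gamma)$.

Section 3 contains the constructions. Where \cite{M} uses a copy of the lamplighter automaton for each non-adjacent pair, we use a single copy, and let each remaining letter apply an endomorphism of the monoid.

\begin{thmA}
If $\Gamma$ has $n\geq 2$ vertices, then $M(\Gamma)$ is the semigroup generated by an invertible synchronous automaton with $n+1$ states and at most $n$ letters.
\end{thmA}

In Section 4 we prove lower bounds, which are the main part of the paper. Counting automata does not give them: the sections of a generator may be arbitrarily long elements of the monoid, so there are infinitely many candidates over each alphabet. We show instead that, in a suitable random graph, a single letter can account for only a limited number of the inequalities $xy\neq yx$. Together with Section 3, this gives the following.

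\begin{thmB}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item For every $n\geq 2$ there is a graph $\Gamma$ on $n$ vertices with
\[cn\leq d_\infty(\Gamma)\leq d(\Gamma)\leq n.\]
\item The proportion of graphs $\Gamma$ on $\{1,\dots,n\}$ that satisfy
\[\frac{cn}{\log n}\leq d_\infty(\Gamma)\leq d(\Gamma)\leq \frac{Cn}{\log n}\]
tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{thmB}

We do not determine the best constants. The proof uses two tools from combinatorics: the bound on zero patterns of R\'onyai, Babai, and Ganapathy \cite{RBG}, and the exchange argument behind the sampling lemma of G\"artner and Welzl \cite{GW}.

\section{DEFINITIONS AND EXAMPLES}

Let $\Gamma$ be a finite simple graph with vertex set $V$. We write $x\sim y$ if $x$ and $y$ are adjacent; in particular $x\not\sim x$. The set of neighbors of $x$ is $N(x)$, and $\omega=\omega(\Gamma)$ is the largest size of a clique. A \emph{non-edge} is a set of two distinct non-adjacent vertices. Two sets of vertices are \emph{joined} if every vertex of one is adjacent to every vertex of the other. Put
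\[M=M(\Gamma)=\langle V \mid xy=yx \text{ whenever } x\sim y\rangle,\]
a monoid presentation. A vertex $y$ \emph{commutes with} $L\subseteq V$ if $L\subseteq N(y)\cup\{y\}$. We reserve the word \emph{letter} for the alphabet of an automaton.

We need some standard facts, for which see \cite{DR}. The \emph{content} of $u\in M$ records how often each vertex occurs in $u$. For $e\subseteq V$, let $\pi_e$ be the endomorphism of $M$ that erases the vertices outside $e$. If $e$ is a singleton or a non-edge, then the image of $\pi_e$ is the free monoid $e^*$. The \emph{projection lemma} (see also Lemma 5.5 of \cite{M}) says that $u=v$ if and only if $u,v$ have the same content and $\pi_e(u)=\pi_e(v)$ for every non-edge $e$. It follows that $M$ is cancellative.

The occurrences of vertices in $u\in M$ carry a partial order. In any word for $u$, place an occurrence of $x$ below each later occurrence of a vertex $y\not\sim x$, and take the transitive closure. The prefixes (left divisors) of $u$ correspond to the down-sets of this order, with the induced order. We also use that commuting nonempty words in a free monoid are powers of a common word, and that $g^k=h^k$ with $k\geq1$ implies $g=h$ in a free group.

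A \emph{synchronous automaton} has a set $Q$ of states, a finite alphabet $\Sigma$, and, for each $q\in Q$ and $a\in\Sigma$, an output $a\cdot q\in\Sigma$ and a next state $q_a\in Q$. It is \emph{finite} if $Q$ is finite, and \emph{invertible} if each map $a\mapsto a\cdot q$ is a permutation. States act on $\Sigma^*$ by fixing the empty word and by the rule $(a\xi)q=(a\cdot q)(\xi q_a)$. Each element $u$ of the semigroup generated by these maps satisfies a rule of the same form, with a unique \emph{section} $u_a$ in that semigroup, and
\begin{equation}\label{product}
a\cdot uv=(a\cdot u)\cdot v,\qquad (uv)_a=u_a\,v_{a\cdot u}.
\end{equation}
Our maps act on the right, while those of \cite{M} act on the left. This makes no difference, since reversal of words is an anti-automorphism of $M$.

\begin{ex}\label{lamp}
The lamplighter automaton of \cite{GZ} has alphabet $\mathbb F_2$ and states $s_0,s_1$, with $b\cdot s_i=b+i$ and $(s_i)_b=s_b$. Identify infinite words with power series $F\in\mathbb F_2[[t]]$. Then $s_{i_1}\cdots s_{i_k}$ acts by
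\[F\mapsto (1+t)^kF+\sum_{j=1}^k i_j(1+t)^{k-j}.\]
This map determines $k$ and the $i_j$, so $\{s_0,s_1\}^*$ acts faithfully.
\end{ex}

By the projection lemma, $M$ embeds in a finite direct power of $\{s_0,s_1\}^*$. Letting the factors act on disjoint subtrees, we see that $M$ is always a \emph{subsemigroup} of an automaton semigroup over two letters. Our lower bounds thus come from the requirement that all sections belong to $M$.

\begin{ex}\label{abelian}
The following version of the adding machine is well known; see \cite{NS}. Let $k=(k_1,\dots,k_n)$ be a vector of non-negative integers. For $b\in\{0,1\}$ put
\[b\cdot k=(b+k_1)\bmod 2,\qquad k_b=\bigl(k_2,\dots,k_n,\lfloor (b+k_1)/2\rfloor\bigr).\]
These rules satisfy \eqref{product} for addition of vectors. On the input $000\cdots$, the state $k$ outputs the binary digits of $k_1,\dots,k_n$ in rotation, so the action is faithful. The zero vector and the $n$ unit vectors form a set closed under sections. They are therefore the states of an invertible automaton generating the free commutative monoid of rank $n$.
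\end{ex}

\section{Constructions over Small Alphabets}

Fix a non-edge $\{z,w\}$ of $\Gamma$ and a finite set $\Phi$ of endomorphisms of $M$. Take $\Sigma=\{0,1\}\sqcup\Phi$. For $v\in V$ and $f\in\Phi$, put $f\cdot v=f$ and $v_f=f(v)$. On the letters $0,1$, let $z$ and $w$ behave as $s_0$ and $s_1$ do in Example \ref{lamp}, and let all other vertices fix both letters with section $1$.

These rules respect the relations of $M$, because each $f$ is an endomorphism and each edge has at most one end in $\{z,w\}$. So \eqref{product} extends them to an invertible automaton $\mathcal A_\Phi$ with state set $M$, and this automaton defines an action of $M$ on $\Sigma^*$.

\begin{lem}\label{faithful}
Suppose that for all $u\neq v$ in $M$ there is a composition $f$ of members of $\Phi$, possibly empty, such that $\pi_{\{z,w\}}f(u)\neq\pi_{\{z,w\}}f(v)$. Then the action of $M$ given by $\mathcal A_\Phi$ is faithful.
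\end{lem}

\begin{proof}
A suitable word in $\Phi^*$ takes the states $u,v$ to $f(u),f(v)$. These act differently on $\{0,1\}^*$ by Example \ref{lamp}.
\end{proof}

For $x\in V$, define
\[f_x(y)=\begin{cases} z & y=x,\\ 1 & y\sim x,\\ w & \text{otherwise.}\end{cases}\]
Adjacent vertices have commuting images, so $f_x$ extends to an endomorphism of $M$. Note that $x$ is a prefix of $u$ if and only if the word $f_x(u)$ begins with $z$.

\begin{thm}\label{upper}
If $\Gamma$ has $n\geq 2$ vertices, then $M(\Gamma)$ is the semigroup generated by an invertible synchronous automaton with $n+1$ states and at most $n$ letters.
\end{thm}

\begin{proof}
Example \ref{abelian} covers complete graphs. Otherwise choose a non-edge $\{z,w\}$ and let $\Phi=\{f_x : x\neq z,w\}$. Then $|\Sigma|=n$, and $V\cup\{1\}$ is closed under sections. It remains to check the hypothesis of Lemma \ref{faithful}.

Let $u\neq v$. As $\{z,w\}^*$ is cancellative, we may remove common prefixes and assume that no vertex is a prefix of both $u$ and $v$. If a vertex $x\neq z,w$ is a prefix of one of them, then $f_x(u)\neq f_x(v)$. If there is no such vertex, then one of $u,v$ has a prefix in $\{z,w\}$, and the other is $1$ or has the other member of $\{z,w\}$ as a prefix. In this case $\pi_{\{z,w\}}(u)\neq\pi_{\{z,w\}}(v)$.
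\end{proof}

The number of states is minimal, since every semigroup generating set of $M$ contains $V\cup\{1\}$. With more states, one letter can sometimes do the work of several $f_x$.

\begin{prop}\label{parallel}
Suppose that $\Gamma$ has $n$ vertices, including $2k\geq2$ distinct vertices $z_1,w_1,\dots,z_k,w_k$ among which the non-edges are exactly the sets $\{z_i,w_i\}$. Then
\[d(\Gamma)\leq \lceil n/k\rceil+2k+4\lceil\log_2 n\rceil^2+2.\]
\end{prop}

\begin{proof}
Let $H$ be the set of these $2k$ vertices, and take $z=z_1$, $w=w_1$. We put three kinds of endomorphisms in $\Phi$.

First, give the vertices distinct binary codes of length $\lceil\log_2 n\rceil$. For positions $j,j'$ and digits $b,b'$, include the map that erases the vertices having $b$ in position $j$ and $b'$ in position $j'$. If $x,y\in V$ and $v\notin\{x,y\}$, then one of these maps erases $v$ and fixes $x$ and $y$. Hence each $\pi_e$ with $|e|\in\{1,2\}$ is a composition of them.

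Second, include $f_h$ for each $h\in H$.

Third, split $V-H$ into at most $\lceil n/k\rceil$ blocks of size at most $k$. For each block $B=\{x_1,\dots,x_l\}$, include the map $g_B$ that erases $H$ and sends $y\notin H$ to $c_1\cdots c_l$, where $c_i$ is $z_i$ if $y=x_i$, is $1$ if $y\sim x_i$, and is $w_i$ otherwise. This is an endomorphism because the submonoids $\{z_i,w_i\}^*$ commute with one another.

The sections of a vertex of $H$ lie in $H\cup\{1\}$. Thus the finite set consisting of $V$, $1$, and the products of at most $k$ vertices of $H$ is closed under sections.

Let $u\neq v$. After applying some $\pi_e$, we may assume that $u,v\in e^*$, where $e$ is a singleton or a non-edge. If $e$ contains some $h\in H$, then $f_h$ embeds $e^*$ in $\{z,w\}^*$. Otherwise $e$ contains a vertex $x_i$ of some block $B$. Then $\pi_{\{z_i,w_i\}}g_B$ embeds $e^*$ in $\{z_i,w_i\}^*$, which reduces us to the previous case. Lemma \ref{faithful} finishes the proof.
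\end{proof}

\section{Lower Bounds}

\subsection{Witnesses}
Suppose that $M=M(\Gamma)$ is the semigroup generated by a synchronous automaton, possibly infinite, over an alphabet $\Sigma$ of size $d$. The identity of $M$ need not act as the identity map. As a matter of notation, we nevertheless set $a\cdot1=a$ and $1_a=1$. Since $M-\{1\}$ is a subsemigroup, \eqref{product} still holds for all $u,v\in M$.

\begin{mydef}
A non-edge $\{x,y\}$ is \emph{hidden} if, for all $a\in\Sigma$, we have $a\cdot xy=a\cdot yx$ and the sections $(xy)_a$, $(yx)_a$ have the same content. A letter $a$ is a \emph{witness} for a hidden non-edge $\{x,y\}$ if
\[\pi_e((xy)_a)\neq\pi_e((yx)_a)\]
for some non-edge $e\neq\{x,y\}$. We then call $a$ a witness \emph{through} $e$.
\end{mydef}

If $\{x,y\}$ is hidden and $s,t\in\{x,y\}^*$ have the same content, then \eqref{product} shows that $a\cdot s=a\cdot t$ and that $s_a,t_a$ have the same content.

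\begin{lem}\label{exists}
Every hidden non-edge $\{x,y\}$ has a witness. If $a$ is a witness and $v\in N(x)\cap N(y)$, then $a\cdot v$ is a witness.
\end{lem}

\begin{proof}
Let $\equiv$ be the congruence on $M$ generated by $xy\equiv yx$. The quotient is the monoid of the graph obtained by adding the edge $\{x,y\}$. By the projection lemma for that monoid, $a$ is a witness if and only if $(xy)_a\not\equiv(yx)_a$.

Suppose that there is no witness. If $s\equiv t$ and $s\neq t$, then $s,t\neq1$, and \eqref{product} gives $a\cdot s=a\cdot t$ and $s_a\equiv t_a$ for all $a$. By induction on the length of the input, congruent elements induce the same map on $\Sigma^*$. This contradicts $xy\neq yx$.

For the second claim, take $s\in\{xy,yx\}$. Since $vs=sv$, we have $v_a\,s_{a\cdot v}=s_a\,v_{a\cdot s}$. The factors $v_a$ and $v_{a\cdot s}$ are the same for both choices of $s$, and we can cancel them in the quotient.
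\end{proof}

For each hidden non-edge, fix a minimal nonempty set $O(x,y)=O(y,x)$ of witnesses that is closed under the action of $N(x)\cap N(y)$. We will bound how much one letter can contribute to these sets. The first restriction concerns different non-edges with a common witness.

\begin{lem}\label{conflict}
Let $a$ be a witness for $\{x,y\}$ through $e$ and for $\{x',y'\}$ through $e'$. If $\{x,y\}$ and $\{x',y'\}$ are joined, then $e$ and $e'$ are joined.
\end{lem}

\begin{proof}
Let $z\in e$ and $z'\in e'$. The words $\pi_e((xy)_a)$ and $\pi_e((yx)_a)$ are distinct and have equal length. Write $\{xy,yx\}=\{s,t\}$ so that $\pi_e(s_a)$ has $z$ in the first position where they differ. Let $p$ be the prefix of $s_a$ formed by this occurrence of $z$ and everything below it. Then $\pi_e(p)$ disagrees with $\pi_e(t_a)$ in that position, so $p$ and $t_a$ are not prefixes of a common element. Define $s',t',p'$ in the same way from $\{x',y'\}$, $e'$, and $z'$.

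Since $s$ and $s'$ commute, $s_a$ and $s'_a$ are both prefixes of $(ss')_a$. If $z\not\sim z'$, then the two chosen occurrences are comparable in $(ss')_a$, and we may assume by symmetry that $p$ is a prefix of $p'$. But then $p$ and $t_a$ are both prefixes of $(s't)_a=(ts')_a$, a contradiction.
\end{proof}

Let $\ell=d!$. For a fixed letter $a$, put
\[P=\{v\in V: a\cdot v^\ell=a\},\qquad u_v=(v^\ell)_a\quad(v\in P).\]
If $v,v'\in P$ are adjacent, then $u_v$ and $u_{v'}$ commute by \eqref{product}. Call an ordered pair $(x,y)$ \emph{matched at $a$} if $\{x,y\}$ is hidden, $a\in O(x,y)$, and $a\cdot y=a\cdot y'$ for some $y'\in N(x)\cap N(y)$.

\begin{lem}\label{powers}
Let $(x,y)$ be matched at $a$, and let $a$ be a witness for $\{x,y\}$ through $e$. Then
\begin{enumerate}
\item $y\in P$ and $\pi_e((y^\ell x)_a)\neq\pi_e((xy^\ell)_a)$;
\item $\pi_e(u_y)\neq1$, but $\pi_e(u_v)=1$ for all $v\in P\cap N(x)\cap N(y)$.
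\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $O=O(x,y)$, and let $K$ be the submonoid generated by $N(x)\cap N(y)$. By minimality, $O=b\cdot K$ for every $b\in O$. Since $a\cdot y=a\cdot y'\in O$ and $y$ commutes with $K$, we get $O\cdot y=(a\cdot y)\cdot K=O$. So $y$ permutes $O$, and $y\in P$.

For $s\in M$, let $[s]$ denote $\pi_e(s_a)$, regarded as an element of the free group on $e$. Put $g=[y][y']^{-1}$ and $h=[xy][xy']^{-1}$. We have $a\cdot y=a\cdot y'$ and
\[a\cdot xy=a\cdot yx=a\cdot y'x=a\cdot xy'.\]
Hence $[ys]=g[y's]$ and $[xys]=h[xy's]$ for all $s\in M$. As $y$ and $y'$ commute, we can replace the copies of $y$ one at a time to obtain
\[[y^kx]=g^k[(y')^kx],\qquad [xy^k]=h^k[x(y')^k].\]
Now $y'$ commutes with $x$, so $[y^kx]=[xy^k]$ if and only if $g^k=h^k$. This fails for $k=1$, and hence for $k=\ell$.

(2) Put $b=a\cdot x$ and $w=\pi_e(x_a)$. For $v=y$ or $v\in P\cap N(x)$, put $p_v=\pi_e(u_v)$ and $q_v=\pi_e((v^\ell)_b)$. In either case $b\cdot v^\ell=b$, and
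\[[v^\ell x]=p_vw,\qquad [xv^\ell]=wq_v,\qquad |p_v|=|q_v|.\]
By (1) we have $p_yw\neq wq_y$, so $p_y\neq1$.

Suppose that $p_v\neq1$ for some $v\in P\cap N(x)\cap N(y)$. Then $p_v$ commutes with $p_y$, $q_v$ commutes with $q_y$, and $p_vw=wq_v$. Passing to infinite powers gives
\[p_y^\infty=p_v^\infty=wq_v^\infty=wq_y^\infty.\]
Both $p_yw$ and $wq_y$ are prefixes of this infinite word. They have the same length, so they are equal, a contradiction.
\end{proof}

\subsection{Random Graphs}
Proposition \ref{parallel} shows that a graph needing linearly many letters cannot contain many pairwise joined non-edges. We therefore use a random graph which may be sparse on each of two halves, but is dense between them.

Split a set $V$ of size $n$ into parts $X,Y$ whose sizes differ by at most one. Let $n^{-1/40}\leq p\leq 1/2$. Form $\Gamma_{n,p}$ by choosing edges independently, with probability $1/2$ between $X$ and $Y$ and with probability $p$ inside each part. Put $m=\lceil n^{1/8}\rceil$.

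\begin{lem}\label{random}
There is an absolute constant $\varepsilon>0$ such that, with probability tending to $1$, the graph $\Gamma_{n,p}$ has the following properties, as well as those obtained by exchanging $X$ and $Y$.
\begin{enumerate}
\item[(G1)] If $A\subseteq V$ and $|A|\geq m$, then fewer than $m$ vertices have no neighbor in $A$, and fewer than $m$ vertices commute with $A$.

\item[(G2)] There do not exist disjoint sets $A_1,\dots,A_m\subseteq V$ of size $1$ or $2$ and vertices $z_i\notin A_i$ such that $z_i\sim z_j$ whenever $A_i$ and $A_j$ are joined.

\item[(G3)] Let $Z\subseteq X$ with $|Z|\leq2m$, and let $C_x$ $(x\in Z)$ be any sets of size less than $m^2$. Then
\[\sum \frac1{\max(1,|C_x|)}\leq 3n,\]
where the sum is over the pairs $(x,y)\in Z\times Y$ such that
$\bigcap_{v\in Z\cap N(y)}C_v\not\subseteq C_x$. This condition is taken to hold if $Z\cap N(y)=\emptyset$.

\item[(G4)] Let $Z\subseteq X$ with $|Z|\leq2m$, and let $L_x\subseteq V-\{x\}$ $(x\in Z)$ have size at most $m$. There are at most $3n$ pairs $(x,y)\in Z\times Y$ such that $y$ commutes with $L_v$ for every $v\in Z\cap N(y)$, but not with $L_x$.

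\item[(G5)] There are at least $n^2/10$ non-edges between $X$ and $Y$. Moreover, let $\alpha_v,\beta_v\in\mathbb R^D$ $(v\in V)$, where $D\leq\varepsilon n$. If the equation
$\langle\alpha_x,\beta_y\rangle=\langle\alpha_y,\beta_x\rangle$
holds for all adjacent pairs $(x,y)\in X\times Y$, then it fails for fewer than $n^2/20$ pairs in $X\times Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(G1) A failure yields two disjoint sets of size $\lfloor m/2\rfloor$ that are joined or have no edge between them. This has probability at most $2n^m(1-p)^{\lfloor m/2\rfloor^2}=o(1)$.

(G2) Given such a configuration, draw an arrow from $i$ to $j$ if $z_i\in A_j$. There are no loops and all out-degrees are at most one, so the underlying graph is $3$-colorable. We may thus keep $k=\lceil m/3\rceil$ indices in such a way that no remaining $z_i$ lies in any remaining $A_j$. There are at most $n^{3k}$ such smaller configurations.

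Put $r=3\log_2 n$. A first moment bound shows that $\omega\leq r$ with probability $1-o(1)$. Fix a smaller configuration and expose the edges among its $z_i$. If they form no clique of size greater than $r$, then Tur\'an's theorem, applied on the set of indices, gives at least $k^2/(2r)-k/2\geq k^2/(4r)$ pairs $\{i,j\}$ with $z_i\not\sim z_j$. For these pairs, the events that $A_i$ and $A_j$ are joined have probability at least $p^4$. They are independent of each other and of the exposed edges. So (G2) fails with probability at most
\[o(1)+n^{3k}\exp\bigl(-p^4k^2/(4r)\bigr).\]
This is $o(1)$ because $p^4k\geq n^{1/40}/3$.

(G3) We may assume that the $C_x$ are subsets of $\{1,\dots,2m^3\}$, and we interpret the empty intersection as $\{0,\dots,2m^3\}$. Fix $Z$, the sets $C_x$, and $y$. The set $S=Z\cap N(y)$ is a uniformly random subset of $Z$. Call $x\in S$ \emph{essential} in $S$ if $\bigcap_{v\in S-\{x\}}C_v\not\subseteq C_x$. The pair $(x,y)$ enters the sum exactly when $x\notin S$ and $x$ is essential in $S\cup\{x\}$. Hence the expected contribution of $y$ equals the expectation of
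\[\sum_{x\text{ essential in }S}\frac1{\max(1,|C_x|)}.\]
Suppose that $S$ has $j$ essential elements. For each such $x$, choose $c_x\notin C_x$ lying in $C_v$ for all $v\in S-\{x\}$. The $c_x$ are distinct, so $|C_x|\geq j-1$ for each essential $x$. The displayed sum is therefore at most $j/\max(1,j-1)\leq2$.

The contributions of the vertices $y\in Y$ are independent and lie in $[0,2m]$. By Hoeffding's inequality, their sum exceeds $3n$ with probability at most $\exp(-n/(2m^2))$. There are at most $(n+1)^{2m}2^{4m^4}$ choices of $Z$ and the $C_x$. As $m^6=o(n)$, a union bound proves (G3).

(G4) Fix $Z$ and the sets $L_x$, and condition on the edges inside $Y$. The contribution of $y$ now depends only on $N(y)\cap X$. If $(x,y)$ is counted, then $x\not\sim y$. Since $x\notin L_x$, adding the edge $\{x,y\}$ makes $x$ the only $v\in Z\cap N(y)$ for which $y$ does not commute with $L_v$. Adding this edge is injective and preserves probability, and for fixed $y$ the resulting events are disjoint for different $x$. So the expected contribution of $y$ is at most $1$. We conclude as in (G3), there being at most $(n+1)^{2m+2m^2}$ choices of $Z$ and the $L_x$.

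(G5) The first claim follows from the law of large numbers. For the second, we may pad the vectors with zeros and take $D=\lfloor\varepsilon n\rfloor$. By \cite{RBG}, a list of $t$ real polynomials of degree at most $2$ in $s$ variables has at most $\binom{2t+s}{s}$ zero patterns; a zero pattern records which of the polynomials vanish at a given point. Apply this to the polynomials $\langle\alpha_x,\beta_y\rangle-\langle\alpha_y,\beta_x\rangle$, with $t\leq n^2/4$ and $s\leq2\varepsilon n^2$. If $\varepsilon$ is small enough, there are at most $2^{n^2/40}$ possibilities for the set of pairs at which the equation fails. A fixed subset of $X\times Y$ of size at least $n^2/20$ contains no edge with probability at most $2^{-n^2/20}$. A union bound proves (G5).
\end{proof}

\subsection{Counting Witnesses}
We now assume that $n$ is large and that $\Gamma$ has the properties in Lemma \ref{random}. We fix an automaton generating $M(\Gamma)$ and keep the notation of Section 4.1.

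\begin{lem}\label{structure}
For each letter $a$ there are sets $T_1,\dots,T_j\subseteq V$ with $j\leq\omega$, and a set $E$ of at most $\omega m+2m^2$ vertices, with the following property. If $(x,y)$ is matched at $a$ and $y\notin E$, then at least one of the following holds.
\begin{enumerate}
\item[(A)] For some $i$, we have $y\in T_i$ and $T_i\cap N(x)\cap N(y)=\emptyset$.
\item[(B)] For every $v\in N(y)$, the vertex $y$ commutes with all vertices occurring in $v_a$. Some vertex other than $x$ occurs in $x_a$ and does not commute with $y$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in V$, let $T(z)$ be the set of $v\in P$ such that $z$ occurs in $u_v$. We claim that
\begin{equation}\label{spread}
v\in T(z),\ \ v'\in T(z'),\ \ v\sim v',\ \ z\not\sim z'
\quad\Longrightarrow\quad v,v'\in T(z)\cap T(z').
\end{equation}
Indeed, the projections of $u_v$ and $u_{v'}$ to $\{z,z'\}^*$ are nonempty commuting words, so the same vertices occur in both.

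Call $z$ \emph{heavy} if $|T(z)|\geq m$, and \emph{light} otherwise. Let $\{z_1,\dots,z_j\}$ be a maximal clique of heavy vertices, possibly empty, and put $T_i=T(z_i)$. Let $E=E_1\cup E_2$, where $E_1$ consists of the vertices having no neighbor in some $T_i$, and $E_2$ consists of the vertices $y$ lying in $T(z(y))$ for some light vertex $z(y)\neq y$. By (G1), $|E_1|\leq\omega m$.

Suppose that $|E_2|\geq2m^2$. Form an auxiliary graph on $E_2$ by connecting each $y$ to the other members of $E_2\cap T(z(y))$. Its average degree is at most $2m-2$, so it has an independent set of size $m$. For $y,y'$ in this set, \eqref{spread} shows that $y\sim y'$ implies $z(y)\sim z(y')$. This contradicts (G2). Thus $|E_2|<2m^2$.

Now let $(x,y)$ be matched at $a$, with $y\notin E$, and let $a$ be a witness through $e$. By Lemma \ref{powers}, some $z\in e$ occurs in $u_y$, and $T(z)\cap N(x)\cap N(y)=\emptyset$.

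Suppose first that a heavy vertex $z'\not\sim z$ occurs in $u_y$; we allow $z'=z$. By maximality of the clique, $z'\not\sim z_i$ for some $i$. Let $v$ be any neighbor of $y$ in $T_i$; one exists since $y\notin E_1$. Applying \eqref{spread} to $z',z_i$ gives $y\in T_i$ and $v\in T(z')$. Applying it to $z,z'$ then gives $v\in T(z)$. Hence $v\notin N(x)$, and (A) holds.

Suppose next that there is no such $z'$. Then $z$ is light, so $z=y$ because $y\notin E_2$. All other vertices occurring in $u_y$ are heavy, and hence adjacent to $y$. So there is $k\geq1$ such that $\pi_{e'}(u_y)=y^k$ for every non-edge $e'$ containing $y$. Let $v\in N(y)\cup\{x\}$. The elements $(y^\ell v)_a=u_yv_a$ and $(vy^\ell)_a=v_a(y^\ell)_{a\cdot v}$ have the same content. Their images under $\pi_{e'}$ are therefore
\[y^k\,\pi_{e'}(v_a)\qquad\text{and}\qquad\pi_{e'}(v_a)\,y^k,\]
and these are equal exactly when $\pi_{e'}(v_a)\in\{y\}^*$. For $v\in N(y)$ they are equal for every $e'$, which gives the first half of (B). For $v=x$ and $e'=e$ they differ by Lemma \ref{powers}. Since $e\neq\{x,y\}$, this gives the second half.
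\end{proof}

\begin{prop}\label{weight}
For each letter $a$ we have
\[\sum\frac1{|O(x,y)|}\leq24\,\omega n,\]
where the sum is over all $(x,y)\in X\times Y$ such that $\{x,y\}$ is hidden and $a\in O(x,y)$.
\end{prop}

\begin{proof}
The letter $a$ cannot be a witness for $m$ disjoint non-edges $A_i$. If it were, through non-edges $e_i$, then by Lemma \ref{conflict} any vertices $z_i\in e_i-A_i$ would contradict (G2). Taking a maximal disjoint family, we find a set of fewer than $2m$ vertices meeting every non-edge witnessed by $a$. Let $Z$ be its intersection with $X$. By the symmetry between $X$ and $Y$, it is enough to show that the pairs with $x\in Z$ contribute at most $12\,\omega n$. Each pair contributes at most $1$.

\smallskip
\emph{Pairs matched at $a$.} We use Lemma \ref{structure}. There are $O(\omega m^3)$ pairs with $y\in E$.

Consider the pairs satisfying (A) for a fixed $T_i$. By (G1), a vertex $x$ with $|N(x)\cap T_i|\geq m$ belongs to fewer than $m$ of them. Let $Z'$ consist of the other vertices of $Z$. At most $2m^2$ vertices of $T_i$ have a neighbor in $Z'$. By (G3) with all $C_x$ empty, there are at most $3n$ pairs $(x,y)\in Z'\times Y$ in which $y$ has no neighbor in $Z'$. Summing over $i$, we see that (A) accounts for at most $3\omega n+O(\omega m^3)$ pairs.

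For (B), let $L_x$ be the set of vertices other than $x$ that occur in $x_a$. If this set has more than $m$ elements, replace it by a subset of size $m$. By (G1), at most $2m^2$ vertices $y$ commute with one of the sets shortened in this way. For all other $y$, a pair satisfying (B) is counted in (G4). So (B) accounts for at most $3n+O(m^3)$ pairs.

\smallskip
\emph{Pairs not matched at $a$.} Call $x\in Z$ \emph{wide} if $a\cdot v$ takes at least $m^2$ values as $v$ ranges over $N(x)$. For such an $x$, choose $m^2$ neighbors giving distinct values, and split them into $m$ sets of size $m$. By (G1), all but at most $m^2$ vertices $y$ have a neighbor in each set. For these $y$, the condition $a\in O(x,y)$ implies $|O(x,y)|\geq m$. The wide vertices thus contribute at most $2m(m^2+n/m)=2n+2m^3$.

Let $Z''$ consist of the vertices of $Z$ that are not wide. For $x\in Z''$, let $C_x$ be the set of letters that equal $a\cdot v$ for at least $m$ vertices $v\in N(x)$. Then $|C_x|<m^2$. Discard $y\in Y$ if, for some $x\in Z''$, either
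\begin{enumerate}
\item[(i)] $y\in N(x)$ and $a\cdot y\notin C_x$, or
\item[(ii)] some letter of $C_x$ is not of the form $a\cdot v$ with $v\in N(x)\cap N(y)$.
\end{enumerate}
For each $x$, condition (i) holds for fewer than $m^3$ vertices by the definition of $C_x$, and (ii) holds for fewer than $m^3$ vertices by (G1). The discarded vertices therefore account for at most $8m^5$ pairs.

Let $(x,y)$ be a remaining pair that is not matched at $a$. Since (ii) fails, $C_x\subseteq O(x,y)$, so the pair contributes at most $1/\max(1,|C_x|)$. For the same reason $a\cdot y\notin C_x$, as otherwise the pair would be matched. Since (i) fails, $a\cdot y\in C_v$ for all $v\in Z''\cap N(y)$. By (G3), these pairs contribute at most $3n$.

\smallskip
The total is at most $(3\omega+8)n+O(\omega m^5)$. Since $m^5=o(n)$, this is at most $12\,\omega n$ for large $n$.
\end{proof}

\begin{prop}\label{lower}
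There is an absolute constant $c_0>0$ such that every sufficiently large graph $\Gamma$ with the properties in Lemma \ref{random} satisfies
\[d_\infty(\Gamma)\geq c_0\,n/\omega(\Gamma).\]
\end{prop}

\begin{proof}
Take an automaton with $d$ letters generating $M(\Gamma)$. If $d+1>\varepsilon n$, then $d\geq\varepsilon n/2$. So assume that $d+1\leq\varepsilon n$.

Choose a homomorphism $\lambda:M\to(\mathbb R,+)$ whose values on $V$ are linearly independent over $\mathbb Q$, so that $\lambda(u)$ determines the content of $u$. On the space of row vectors with basis $\{\mathbf e_a:a\in\Sigma\}\cup\{\mathbf e_*\}$, define
\[\mathbf e_a\,\rho(u)=\mathbf e_{a\cdot u}+\lambda(u_a)\,\mathbf e_*,\qquad \mathbf e_*\,\rho(u)=\mathbf e_*.\]
By \eqref{product}, $\rho$ is a representation of $M$ of dimension $d+1$. A non-edge $\{x,y\}$ is hidden exactly when $\rho(x)$ and $\rho(y)$ commute.

Finitely many nonzero real polynomials can be made nonzero simultaneously. So there are a row vector $\alpha$ and a column vector $\beta$ such that
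\[\alpha\bigl(\rho(x)\rho(y)-\rho(y)\rho(x)\bigr)\beta\neq0\]
for every non-edge that is not hidden. The same expression vanishes on edges. Applying (G5) to $\alpha_v=\alpha\rho(v)$ and $\beta_v=\rho(v)\beta$, we find at least $n^2/20$ hidden non-edges between $X$ and $Y$.

Now add the inequalities of Proposition \ref{weight} over all letters $a$. Each of these hidden non-edges contributes exactly $1$ to the total. Hence $n^2/20\leq24\,\omega nd$, and we may take $c_0=\min(\varepsilon/2,1/480)$.
\end{proof}

\begin{thm}\label{main}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item For every $n\geq 2$ there is a graph $\Gamma$ on $n$ vertices with
\[cn\leq d_\infty(\Gamma)\leq d(\Gamma)\leq n.\]
\item The proportion of graphs $\Gamma$ on $\{1,\dots,n\}$ that satisfy
\[\frac{cn}{\log n}\leq d_\infty(\Gamma)\leq d(\Gamma)\leq \frac{Cn}{\log n}\]
tends to $1$ as $n\to\infty$.
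\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $p=n^{-1/40}$. The expected number of cliques of size $82$ lying inside $X$ or inside $Y$ is at most $n^{82}p^{3321}=o(1)$. So for large $n$ there is a graph with $\omega\leq162$ that has the properties in Lemma \ref{random}. Proposition \ref{lower} gives the lower bound, and decreasing $c$ takes care of the finitely many remaining $n$. The upper bound is Theorem \ref{upper}.

(2) The graph $\Gamma_{n,1/2}$ is uniformly distributed, and $\omega\leq3\log_2n$ with probability $1-o(1)$. The lower bound follows from Lemma \ref{random} and Proposition \ref{lower}.

For the upper bound, put $k=\lfloor(\log_2n)/4\rfloor$. A fixed set of at most $2k$ vertices has at least $(n-2k)/\sqrt n$ common neighbors in expectation. By the Chernoff bound and a union bound over at most $(n+1)^{2k}$ sets, with probability $1-o(1)$ every such set has at least $n^{1/4}$ common neighbors. As $n^{1/4}>\omega$, these neighbors include a non-edge. We can therefore choose $k$ pairwise joined non-edges one after another. Proposition \ref{parallel} then gives $d(\Gamma)\leq(4+o(1))\,n/\log_2n$.
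\end{proof}

\end{document}
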